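\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Zloc}{\mathbb{Z}_{(p)}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{exam}{Example}

\def\qed{~\vrule height8pt width 5pt depth -1pt\medskip}

\begin{document}
\begin{center}
{\bf \large An elementary proof of the generalised Skolem-Mahler-Lech theorem
for affine varieties}\\
\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A theorem of Bell says that, in characteristic $0$, the times at which the
orbit of a point under an automorphism of an affine variety visits a given
subvariety make up finitely many doubly-infinite arithmetic progressions
together with a finite set. We give a short proof whose only inputs are
Hilbert's basis theorem and the Nullstellensatz. It uses no $p$-adic fields or
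analytic functions, and it applies directly to singular varieties. The common
difference of the progressions arises as the order of a permutation of one
finite ring.
\end{abstract}
key words: automorphisms, affine varieties, Skolem-Mahler-Lech theorem, finite
differences \\
Primary classification: 11D45 \\
Secondary classification: 11B37, 14R10, 37P55

\section{Introduction}
The zeros of a linear recurrence in characteristic $0$ are governed by the
following classical result.
\begin{thm} (Skolem-Mahler-Lech)
If a sequence $f(0),f(1),\ldots$ in a field of characteristic $0$ satisfies a
linear recurrence with constant coefficients, then, apart from a finite set,
its zeros form finitely many arithmetic progressions.
\end{thm}
Skolem \cite{Sk} treated rational sequences, Mahler \cite{Mah} algebraic ones,
and Lech \cite{Lech} the general case. Bell \cite[Theorem 1.3]{Bell} found the
following non-linear generalisation, which is the subject of this paper. As in
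\cite{Bell}, subvarieties are closed.
\begin{thm} (Bell) \label{thm: main}
Let $\sigma$ be an automorphism of an affine variety $Y$ over a field $K$ of
characteristic $0$. For every point ${\bf q}$ of $Y$ and every subvariety
$X\subseteq Y$, the set
$$\{m\in \ZZ~|~\sigma^m({\bf q})\in X\}$$
consists of a finite set together with finitely many complete doubly-infinite
arithmetic progressions.
\end{thm}

Bell's proof \cite{Bell}, \cite{BellC} places the orbit on finitely many
$p$-adic analytic arcs. The method was extended to \'etale maps by Bell, Ghioca
and Tucker \cite{BGT}, and to non-reduced subschemes in \cite{BL} and
\cite{LL}. Poonen \cite{Po} replaced the construction of the arcs by a very
short argument with the difference operator, which Xie \cite[\S 8]{Xie} has
recast for affinoid spaces. The shortest route to Theorem \ref{thm: main} that
we know in the literature has the following steps.
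\begin{enumerate}
\item Embed the coefficients in a $p$-adic field, following Lech.
\item Pass to affine space by a theorem of Srinivas \cite{Sr}, or to local
coordinates on a smooth model as in \cite{BGT}.
\item Iterate and rescale to obtain a map congruent to the identity modulo $p$.
\item Interpolate the iterates by Poonen's theorem.
\item Apply Strassman's theorem \cite{St} on zeros of $p$-adic power series.
\end{enumerate}

We use none of these results. Instead of the variety, we study the ring
generated by the coordinates of the orbit, viewed as sequences. Let $K^{\ZZ}$ be
the ring of functions $\ZZ\to K$ under pointwise operations, and let $S$ be the
shift, $(Su)(m)=u(m+1)$. Rings are commutative with unit, and a
\emph{finitely generated ring} is a finitely generated $\ZZ$-algebra.
\begin{thm} \label{thm: ring}
Let $K$ be a field of characteristic $0$ and let $A$ be a finitely generated
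subring of $K^{\ZZ}$ with $S(A)=A$. Then there is an integer $N\ge 1$ such that,
on each residue class modulo $N$, each $u\in A$ either vanishes identically or
has only finitely many zeros.
\end{thm}

The main point of the proof is that for a shift-invariant ideal $J$ of finite
index in $A$, some power $S^N$ acts trivially on the finite ring $A/J^2$. By the
product rule, $S^N-1$ then maps each $J^k$ into $J^{k+1}$. This observation,
Lemma \ref{lem: diff}, does the work of steps 2--4 at once. Step 1 is replaced
by Lemma \ref{lem: prime}, in which we adjoin a few fractions with denominator
$p$ to the coefficients; any sufficiently large prime will do. Step 5 is
replaced by Lemma \ref{lem: zeros}, a comparison of degrees of polynomials.

Several of the ideas have antecedents. The plan of fixing a prime and splitting
$\ZZ$ into residue classes is Skolem's. Estimating the powers of a difference
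operator and inserting them in Newton's formula is Poonen's idea \cite{Po}.
Lemma \ref{lem: zeros} is a finite form of Strassman's theorem, and Hansel
\cite{Han} used an elementary lemma of the same kind for linear recurrences. The
action on the cotangent space at a smooth point appears in \cite[\S 2]{BGT}, and
filtration arguments like Lemma \ref{lem: diff} are familiar from the study of
residual properties of automorphism groups (see, for instance, \cite{BaL}).
Rings of sequences attached to an orbit occur in Wibmer \cite{Wi}, and the ring
in Lemma \ref{lem: prime} is an instance of the standard affine blow-up
construction. Our contribution is to combine these ideas so that the embedding,
the geometry and the analysis all become unnecessary.

We quote two textbook facts \cite[Corollary 7.7 and Proposition 7.9]{AM}: a
finitely generated algebra over a Noetherian ring is Noetherian (Hilbert's basis
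theorem), and a field that is finitely generated as a $\QQ$-algebra is a finite
extension of $\QQ$ (the Nullstellensatz). The prime is chosen in \S 2, Theorem
\ref{thm: ring} is proved in \S 3, and Theorem \ref{thm: main} is deduced in
\S 4.

\section{Choosing a prime}
Throughout, $K$ is a field of characteristic $0$, and $\Zloc$ is the ring of
rational numbers with denominator prime to $p$.
\begin{lem} \label{lem: prime}
Let $R$ be a finitely generated subring of $K$. Then there are an odd prime $p$
and a subring $\cO$ of $K$, containing $R$ and $\Zloc$, such that:
\begin{enumerate}
\item the image of $R$ in $\cO/p\cO$ is finite;
\item $\bigcap_{k\ge 1}p^k\cO=0$.
\end{enumerate}
\end{lem}
{\bf Proof.} Write $R=\ZZ[r_1,\ldots,r_s]$, and let $\phi$ be the quotient map of
$\QQ[r_1,\ldots,r_s]$ by a maximal ideal. By the Nullstellensatz, each
$\phi(r_i)$ is a root of a monic polynomial $f_i\in\QQ[z]$. Take an odd prime
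$p$ such that all the $f_i$ lie in $\Zloc[z]$, and put
$$\cO \ = \ \Zloc\Big[r_1,\ldots,r_s,\frac{f_1(r_1)}{p},\ldots,
\frac{f_s(r_s)}{p}\Big] \ \subseteq \ \QQ[r_1,\ldots,r_s].$$
Modulo $p\cO$, each $r_i$ satisfies a monic equation over $\mathbb{F}_p$, namely
the reduction of $f_i$. This gives (1).

Since $\phi$ kills each $f_i(r_i)/p$, the ring
$\phi(\cO)=\Zloc[\phi(r_1),\ldots,\phi(r_s)]$ is integral over $\Zloc$. It
therefore does not contain $1/p$, and so $1/p\notin\cO$. Now suppose that
$x\ne 0$ lies in every $p^k\cO$. As $\cO$ is Noetherian, the ascending chain of
ideals $(x/p^k)\cO$ stabilises. Thus $x/p^{k+1}=cx/p^k$ for some $k$ and some
$c\in\cO$. But then $1/p=c\in\cO$, a contradiction. This gives (2). \qed

\section{Proofs for rings of sequences}
We need two lemmas. The first produces highly divisible differences, and the
second shows that such differences restrict the zeros of a sequence.
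\begin{lem} \label{lem: diff}
Let $S$ be an automorphism of a finitely generated ring $A$, and let $J$ be an
ideal of finite index with $S(J)=J$. Then there is an $N\ge 1$ such that the
operator $D=S^N-1$ satisfies $D^k(A)\subseteq J^k$ for all $k\ge 0$.
\end{lem}
{\bf Proof.} Since $A$ is Noetherian, $J/J^2$ is a finitely generated module over
the finite ring $A/J$. Hence $A/J^2$ is finite. Let $N$ be the order of the
permutation of $A/J^2$ induced by $S$, so that $D(A)\subseteq J^2$.

It suffices to show that $D(J^k)\subseteq J^{k+1}$ for all $k\ge 0$, where
$J^0=A$. We have just seen this for $k=0$. If it holds for $k$, then for
$u\in J$ and $v\in J^k$ we have
$$D(uv) \ = \ (Du)(S^Nv)+u\,(Dv) \ \in \ J^2J^k+JJ^{k+1} \ = \ J^{k+2}.$$
Every element of $J^{k+1}$ is a sum of such products $uv$, so the claim holds
for $k+1$. \qed

For a sequence $w$, write $(\Delta w)(m)=w(m+1)-w(m)$.
\begin{lem} \label{lem: zeros}
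Let $p$ be an odd prime and let $\cO$ be a subring of $K$ with
$\Zloc\subseteq\cO$ and $\bigcap_k p^k\cO=0$. Suppose that $w:\ZZ\to\cO$
satisfies $(\Delta^jw)(m)\in p^j\cO$ for all $j\ge 0$ and $m\in\ZZ$. If $w$ has
infinitely many zeros, then $w=0$.
\end{lem}
{\bf Proof.} Fix $b\in\ZZ$ and $k\ge 1$. It is enough to show that
$w(b)\in p^k\cO$. Choose distinct zeros $m_1,\ldots,m_{2k}$ of $w$, and an
interval $\{a,a+1,\ldots,a+M\}$ containing these zeros and $b$. Newton's
polynomial
$$P(z) \ = \ \sum_{j=0}^M c_j\,(z-a)(z-a-1)\cdots(z-a-j+1),\qquad
c_j=\frac{(\Delta^jw)(a)}{j!},$$
agrees with $w$ on this interval, because
$P(a+n)=((1+\Delta)^nw)(a)=w(a+n)$ for $0\le n\le M$.

The exponent of $p$ in $j!$ is $\sum_{i\ge 1}\lfloor j/p^i\rfloor\le j/(p-1)\le
j/2$, and integers prime to $p$ are units of $\cO$. Hence
$c_j\in p^{\lceil j/2\rceil}\cO$. It follows that $P\in\cO[z]$ and that
\emph{the reduction of $P$ modulo $p^k\cO$ has degree less than $2k$}.

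On the other hand, $P$ vanishes at $m_1,\ldots,m_{2k}$ and $\cO$ is a domain, so
$P$ is divisible in $\cO[z]$ by $(z-m_1)\cdots(z-m_{2k})$. Over any ring, a
nonzero multiple of a monic polynomial of degree $2k$ has degree at least $2k$.
Therefore $P$ is zero modulo $p^k\cO$, and $w(b)=P(b)\in p^k\cO$. \qed

\noindent {\bf Proof of Theorem \ref{thm: ring}.}
The ring $R=\{u(0)~|~u\in A\}$ is a homomorphic image of $A$, so it is finitely
generated. It contains every value $u(m)=(S^mu)(0)$ of every $u\in A$. Take $p$
and $\cO$ from Lemma \ref{lem: prime}, and set
$$J \ = \ \{u\in A~|~u(m)\in p\cO \ \mbox{ for all } m\in\ZZ\}.$$
Clearly $S(J)=J$. The ideal $J$ is the intersection of the kernels of the
homomorphisms $u\mapsto u(m) \bmod p\cO$ from $A$ to the finite ring
$R/(R\cap p\cO)$. A finitely generated ring has only finitely many homomorphisms
to a given finite ring, so $J$ has finite index.

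Take $N$ and $D$ from Lemma \ref{lem: diff}. Given $u\in A$ and $i\in\ZZ$, put
$w(m)=u(i+Nm)$. Since $D^ju\in J^j$, and elements of $J^j$ take their values in
$p^j\cO$, we have
$$(\Delta^jw)(m) \ = \ (D^ju)(i+Nm) \ \in \ p^j\cO$$
for all $j\ge 0$ and $m\in\ZZ$. By Lemma \ref{lem: zeros}, either $w=0$ or $w$
has finitely many zeros. \qed

\section{Proof of the main result}
{\bf Proof of Theorem \ref{thm: main}.}
Realise $Y$ as a closed subvariety of $\bA^n_K$. Enlarging $K$ if necessary, we
may suppose that ${\bf q}$ has coordinates in $K$. Choose polynomials over $K$
such that $X$ is the zero set of $F_1,\ldots,F_d$, and such that $\sigma$ and
$\sigma^{-1}$ are the restrictions to $Y$ of $(H_1,\ldots,H_n)$ and
$(G_1,\ldots,G_n)$. (These two maps need not be invertible on $\bA^n_K$.) Define
$u_1,\ldots,u_n\in K^{\ZZ}$ by
$$\sigma^m({\bf q}) \ = \ (u_1(m),\ldots,u_n(m)).$$
Let $A$ be the ring generated by $u_1,\ldots,u_n$ and by the finitely many
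coefficients of the $F$'s, $G$'s and $H$'s, regarded as constant sequences. The
shift fixes the constants, and
$$Su_i=H_i(u_1,\ldots,u_n),\qquad S^{-1}u_i=G_i(u_1,\ldots,u_n).$$
Hence $S(A)=A$, and Theorem \ref{thm: ring} provides an integer $N$.

The sequences $v_\ell=F_\ell(u_1,\ldots,u_n)$, for $1\le\ell\le d$, belong to
$A$, and $\sigma^m({\bf q})\in X$ exactly when $m$ is a zero of all of them. On a
given residue class modulo $N$, either all the $v_\ell$ vanish identically, or
one of them has only finitely many zeros. So each of the $N$ classes is either
contained in $\{m~|~\sigma^m({\bf q})\in X\}$ or meets it in a finite set. \qed

\section{Examples}
The first example shows how Lemma \ref{lem: prime} differs from Lech's
embedding.
\begin{exam}
Let $R=\ZZ[t,\sqrt2]$ with $t$ transcendental. In Lemma \ref{lem: prime} we may
take $\phi(t)=0$, any odd prime $p$, and $\cO=\Zloc[t/p,\sqrt2]$. The ring
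$\cO/p\cO$ is infinite, but the image of $R$ in it has $p^2$ elements. In
particular $p=3$ is allowed, although $R$ does not embed in $\QQ_3$.
\end{exam}
The second shows why $N$ is defined using $A/J^2$ rather than $A/J$.
\begin{exam}
Let $A=\ZZ[u]$, where $u(m)=3(-1)^m$, and take $p=3$ and $\cO=\ZZ_{(3)}$. Then
$J=(3,u)$ and $S$ acts trivially on $A/J=\mathbb{F}_3$. Yet Theorem
\ref{thm: ring} fails with $N=1$, since $u-3$ vanishes exactly at the even
integers. We have $J^2=(9,3u)$ and $Su-u=-2u\notin J^2$, so $S$ has order $2$ on
$A/J^2$, which is the correct modulus.
\end{exam}

\section{Concluding remarks}
The equations of $Y$ play no part in the proof. All that matters is that each
point of the orbit is given by fixed polynomials in its predecessor, and also by
fixed polynomials in its successor. This is why singular or reducible varieties
need no separate treatment.

Characteristic $0$ enters through Lemma \ref{lem: prime} and the division by
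$j!$ in Lemma \ref{lem: zeros}. It cannot be dropped, as Lech's example
$(1+t)^m-t^m-1$ over $\mathbb{F}_p(t)$ shows. Invertibility is needed in Lemma
\ref{lem: diff}, to make $S$ a permutation of $A/J^2$. An arbitrary endomorphism
need not have a power that acts trivially on this ring, so the argument does not
settle the question about endomorphisms raised at the end of \cite{Bell}.

\end{document}
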